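\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bzero}{\mathbf{0}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{gwc}{Generalized Wilf Conjecture}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[The Generalized Wilf Conjecture for irreducible and monomial GNS]{A short proof of the Generalized Wilf Conjecture for irreducible and monomial semigroups}
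\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generalized numerical semigroups are the cofinite submonoids of $\N^d$. Cisto, DiPasquale, Failla, Flores, Peterson, and Utano formulated a version of Wilf's conjecture for these monoids and established it in the irreducible and monomial cases. We give short, elementary proofs of both results. In the monomial case we split the minimal generators into $d$ explicit layers, each with at least as many elements as the conductor. This needs neither induction nor commutative algebra. In the irreducible case we find enough generators on the coordinate axes and planes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S$ be a \emph{generalized numerical semigroup} (GNS), that is, a submonoid of $\N^d$ whose set of \emph{holes} $H(S)=\N^d\setminus S$ is finite. Order $\N^d$ coordinatewise, and let $C(S)$ consist of the points of $\N^d$ that are less than or equal to some hole. Put $c(S)=|C(S)|$ and $n(S)=|S\cap C(S)|$, and let $e(S)$ be the number of minimal generators of $S$. For $d=1$, Wilf \cite{W} asked whether $e(S)n(S)\ge c(S)$ always holds. We refer to \cite{Delgado} for the history of this question and to \cite{Svoray} for recent progress. Cisto, DiPasquale, Failla, Flores, Peterson, and Utano \cite{CDFFPU} proposed the following statement for arbitrary $d$.

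\begin{gwc}
Every GNS $S\subseteq\N^d$ satisfies $e(S)\,n(S)\ge d\,c(S)$.
\end{gwc}

A GNS is \emph{irreducible} if it is not the intersection of two strictly larger ones, and \emph{monomial} if $n(S)=1$. The principal results of \cite{CDFFPU}, Theorems 3.6 and 4.7 in the arXiv numbering that we use throughout, can be stated together.

\begin{mainthm}[\cite{CDFFPU}]
The Generalized Wilf Conjecture holds for every irreducible GNS, in particular for every symmetric GNS, and for every monomial GNS.
\end{mainthm}

Further families are studied in \cite{CN,BCD}, but we know of no proof of this theorem other than the original one. The purpose of this paper is to give a simpler proof of both parts. Beyond the definitions, the only result we quote is Sylvester's formula: if $a,b>1$ are coprime, then the largest integer outside $\langle a,b\rangle$ is $(a-1)(b-1)-1$ (see \cite{RGS}).

In Section 1 we fix notation and prove the standard symmetry property of irreducible semigroups. In Section 2 we settle the irreducible case. Section 3, which is independent of those arguments, treats monomial semigroups and determines when they give equality. In Section 4 we compare the proofs with earlier work, and the last section extends the monomial inequality to pairs of ideals.

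\section{Frobenius and irreducible semigroups}

We write $\bx=(x^{(1)},\ldots,x^{(d)})$ for a point of $\N^d$ and $\be_1,\ldots,\be_d$ for the standard basis. The \emph{support} of $\bx$ is $\{i\mid x^{(i)}\ne0\}$. With $S^*=S\setminus\{\bzero\}$, the minimal generating set of $S$ is
\[
G(S)=S^*\setminus(S^*+S^*),
\]
and \emph{generator} always means an element of $G(S)$. Note that $c(S)=n(S)+|H(S)|$.

\begin{defn}
We call $(S,\bff)$ a \emph{Frobenius GNS} if $\bff$ is a hole of $S$ and $\bh\le\bff$ for every hole $\bh$. If moreover $\bff-\bh\in S$ for every hole $\bh$, then $S$ is \emph{symmetric}.
\end{defn}

A symmetric GNS is irreducible, because every strictly larger GNS contains $\bff$. The following near converse is from \cite{CFPU}. For completeness we include a proof, adapted from the usual one for $d=1$ (see \cite{RGS}).

\begin{lemma}\label{lem:sym}
Let $S$ be an irreducible GNS and let $\bff$ be a maximal hole. Then $\bff-\bh\in S$ for every hole $\bh\ne\bff/2$. In particular, $(S,\bff)$ is a Frobenius GNS.
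\end{lemma}

\begin{proof}
Suppose that $X=\{\bh\in H(S)\mid \bff-\bh\notin S\}$ is nonempty, and let $\bh$ be any maximal element of $X$. Note that $\bh\ne\bff$. For $\bs\in S^*$ we have $\bff-(\bh+\bs)\notin S$, so $\bh+\bs\in S$ by maximality. If $2\bh$ were in $S$, then $S$ would be the intersection of the two semigroups $S\cup\{\bh\}$ and $S\cup\{\bff\}$. So $2\bh$ is a hole, and maximality gives $\bff-2\bh\in S$. Since $\bh+(\bff-2\bh)\notin S$ and $\bh+S^*\subseteq S$, we get $\bff=2\bh$.

Hence every $\bx\in X$ satisfies $\bx\le\bff/2$. Then $\bff-\bx$ also lies in $X$, so $\bff-\bx\le\bff/2$, and therefore $\bx=\bff/2$.
\end{proof}

\section{The conjecture for irreducible GNS}

We use two sources of generators, both available in any GNS.

First, $Q_i=\{t\in\N\mid t\be_i\in S\}$ is a numerical semigroup, and its generators, multiplied by $\be_i$, are the generators of $S$ with support $\{i\}$. There is exactly one if $\be_i\in S$, and there are at least two otherwise.

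Second, suppose that $\be_i\notin S$ and $j\ne i$, and let $\bg_{ij}$ be the first point of $S$ on the ray $\be_i+\N\be_j$. Then $\bg_{ij}$ has support $\{i,j\}$. It is a generator, since in a decomposition into two elements of $S^*$ one summand would be an earlier point of the ray.

\begin{prop}\label{prop:3d}
Let $(S,\bff)$ be a Frobenius GNS in $\N^d$. Then $e(S)\ge2d$. If all coordinates of $\bff$ are even, then $e(S)\ge3d$.
\end{prop}

\begin{proof}
Since $\bff=\sum_i f^{(i)}\be_i$ is a hole, so is one of the summands, say $f^{(1)}\be_1$. Then $\be_1\notin S$, and $f^{(1)}$ is the largest hole of $Q_1$. Take two generators with support $\{1\}$. For each $j\ge2$, take $\bg_{1j}$ and one generator with support $\{j\}$. This gives $2d$ generators.

Now let all coordinates of $\bff$ be even. By Sylvester's formula, the largest hole of a numerical semigroup with exactly two generators is odd. So there is a third generator with support $\{1\}$. We find one more generator for each $j\ge2$.

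(a) If $\be_j\notin S$, take a second generator with support $\{j\}$.

(b) If $\be_j\in S$ and $\be_i\notin S$ for some $i\ge2$, take $\bg_{ij}$, with the least such $i$.

(c) If $\be_2,\ldots,\be_d\in S$, we claim that there is a second generator with support $\{1,j\}$. Suppose not. Write $(x,y)$ for $x\be_1+y\be_j$, let $\bg_{1j}=(1,h)$, and let $m\ge2$ be the least positive element of $Q_1$. A point $(x,y)\in S$ with $x<m$ is a sum of copies of $(1,h)$ and $(0,1)$, so it has $y\ge hx$. Thus $(m-1,\,h(m-1)-1)$ is a hole, and
\[
f^{(j)}+1\ge h(m-1).
\]
The point $(f^{(1)},f^{(j)})$ is also a hole, because $\bff$ is obtained from it by adding elements of $S$. Write $f^{(1)}=qm+r$ with $0\le r\le m-1$. Both $(f^{(1)},hr)=q(m,0)+r(1,h)$ and $(0,1)$ lie in $S$, so
\[
f^{(j)}+1\le hr.
\]
Hence $r=m-1$, which gives $f^{(1)}+1=(q+1)m$ and $f^{(j)}+1=h(m-1)$. These two numbers cannot both be odd, a contradiction.

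The additional generators have pairwise different supports, so $e(S)\ge3d$.
\end{proof}

\begin{thm}\label{thm:irr}
If $S\subseteq\N^d$ is an irreducible GNS, then $e(S)n(S)\ge d\,c(S)$.
\end{thm}

\begin{proof}
If $S=\N^d$, both sides vanish. Otherwise let $\bff$ be a maximal hole. By Lemma~\ref{lem:sym}, $(S,\bff)$ is Frobenius and $\bh\mapsto\bff-\bh$ maps $H(S)\setminus\{\bff/2\}$ injectively into $S\cap C(S)$. We now apply Proposition~\ref{prop:3d}. If $\bff$ has an odd coordinate, then $c(S)\le2n(S)$ and $e(S)\ge2d$. If not, then $c(S)\le2n(S)+1\le3n(S)$ and $e(S)\ge3d$.
\end{proof}

\section{Monomial semigroups}

The condition $n(S)=1$ says that $S$ has a hole and that no element of $S^*$ lies below a hole. Thus $S^*$ is upward closed in $\N^d$ and $C(S)=\N^d\setminus S^*$. The coordinatewise maxima of pairs of elements of $S^*$ make up $S^*$ itself, while their sums make up $S^*+S^*$. We pass from maxima to sums one coordinate at a time.

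\begin{defn}\label{def:U}
For $0\le k\le d$ and $\ba,\bb\in\N^d$, define $\ba*_k\bb\in\N^d$ by
\[
(\ba*_k\bb)^{(i)}=
\begin{cases}
a^{(i)}+b^{(i)} & \text{if } i\le k,\\
\max(a^{(i)},b^{(i)}) & \text{if } i>k.
\end{cases}
\]
Put $U_k=\{\bx\in\N^d\mid \bx\ge\ba*_k\bb\text{ for some }\ba,\bb\in S^*\}$.
\end{defn}

\begin{thm}\label{thm:mon}
If $S\subseteq\N^d$ is a monomial GNS, then $e(S)\ge d\,c(S)$.
\end{thm}

\begin{proof}
Since $S^*$, and hence $S^*+S^*$, is upward closed, we have
\[
S^*=U_0\supseteq U_1\supseteq\cdots\supseteq U_d=S^*+S^*.
\]
So the $d$ layers $U_{k-1}\setminus U_k$ partition $G(S)$, and it suffices to show that each has at least $c(S)$ points. We compare the $k$-th layer with $C(S)$ on each line $L=\bu+\N\be_k$, where $\bu\in\N^d$ and $u^{(k)}=0$.

Let $h=|L\cap C(S)|$, so that $\bu+h\be_k$ is the first point of $S^*$ on $L$. Adding to it a multiple of $\be_k$ that lies in $S^*$ shows that $L$ meets $U_k$. Let $\bu+t\be_k$ be the first point of $U_k$ on $L$, and choose $\ba,\bb\in S^*$ with $\ba*_k\bb\le\bu+t\be_k$. The point $\bu+a^{(k)}\be_k$ lies above $\ba$, hence in $S^*$, so $a^{(k)}\ge h$. Likewise $b^{(k)}\ge h$. Therefore
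\[
\max(a^{(k)},b^{(k)})=a^{(k)}+b^{(k)}-\min(a^{(k)},b^{(k)})\le t-h,
\]
which means that $\ba*_{k-1}\bb\le\bu+(t-h)\be_k$. So the $h$ points $\bu+s\be_k$ with $t-h\le s<t$ lie in $U_{k-1}\setminus U_k$. Summing over $L$ gives $|U_{k-1}\setminus U_k|\ge c(S)$.
\end{proof}

Theorems~\ref{thm:irr} and~\ref{thm:mon} prove the Main Theorem.

\begin{exa}
Let $S^*=\{(x,y)\in\N^2\mid x+y\ge4\}$, as in \cite[Example 4.6]{CDFFPU}. Here $U_1$ is given by $x+2y\ge8$ and $U_2$ by $x+y\ge8$. In the diagram the origin is at the lower left, bullets mark $C(S)$, and each generator is labelled by its layer.
\[
\begin{array}{cccccccc}
2\\
2&2\\
2&2&2\\
2&2&2&2\\
\bullet&1&2&2&2\\
\bullet&\bullet&1&1&2&2\\
\bullet&\bullet&\bullet&1&1&1&2\\
\bullet&\bullet&\bullet&\bullet&1&1&1&1
\end{array}
\]
Each row has at least as many $1$'s as bullets, and each column has at least as many $2$'s as bullets. In total $c(S)=10$ and $e(S)=10+16$.
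\end{exa}

The layers also yield the description of the equality case given in \cite[Propositions 4.10 and 4.13]{CDFFPU}.

\begin{prop}
A monomial GNS $S\subseteq\N^d$ satisfies $e(S)=d\,c(S)$ if and only if $C(S)$ is a box $\{\bx\in\N^d\mid\bx\le\bff\}$.
\end{prop}

\begin{proof}
Suppose that $C(S)$ is this box, and put $w(\bx)=\sum_i\lfloor x^{(i)}/(f^{(i)}+1)\rfloor$. Then $S^*$ is given by $w\ge1$ and $S^*+S^*$ by $w\ge2$. So $G(S)$ is the disjoint union of the $d$ translates $(f^{(i)}+1)\be_i+C(S)$.

If $C(S)$ is not a box, some minimal element $\bv$ of $S^*$ lies on no axis. We may assume that $v^{(1)},v^{(2)}>0$. Write $[x,y]$ for $(x,y,v^{(3)},\ldots,v^{(d)})$. Choose successively the least $p$, $t$ and $q$ in $\N$ such that
\[
[p,0]\in S^*,\qquad [p-1,t]\in S^*,\qquad [q,t]\in S^*.
\]
The minimality of $\bv$ gives $p>v^{(1)}$, then $0<t\le v^{(2)}$, and then $0<q<p$.

The point $\bz=[p+q-1,t]$ lies above $[q,t]*_1[q,t]$, so $\bz\in U_1$. Suppose that $\bz\ge\ba*_2\bb$ with $\ba,\bb\in S^*$. Then $[a^{(1)},a^{(2)}]$ and $[b^{(1)},b^{(2)}]$ lie in $S^*$, and $a^{(2)}+b^{(2)}\le t$. We may assume that $a^{(2)}<t$. This forces $a^{(1)}\ge p$, while $b^{(2)}\le t$ forces $b^{(1)}\ge q$, contrary to $a^{(1)}+b^{(1)}\le p+q-1$. Thus $\bz\in U_1\setminus U_2$. As $p+q-1\ge p$, the line through $\bz$ in direction $\be_2$ misses $C(S)$. So $\bz$ was not counted in the proof of Theorem~\ref{thm:mon}, and $e(S)>d\,c(S)$.
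\end{proof}

\section{Comparison with earlier proofs}

For a monomial GNS, $S^*$ is the set of exponents of a monomial ideal $I$ of finite colength in a polynomial ring $R=K[x_1,\ldots,x_d]$ over a field. Writing $\ell$ for length, Theorem~\ref{thm:mon} reads $\ell(I/I^2)\ge d\,\ell(R/I)$. In \cite{CDFFPU} this is proved by a double induction on $d$ and $\ell(R/I)$. Three short exact sequences reduce the inductive step to a separate lower bound for the length of $(I:x_d)^2/(I^2:x_d)$. The proof of that bound \cite[Lemma 4.8]{CDFFPU} moves along a line until it first enters an ideal, factors the monomial found there, and steps back once. We have kept this device. The new ingredient is the chain $U_k$. It allows us to step back $h$ times at once and keeps the contributions of different directions disjoint, so that the inductions, exact sequences and colon ideals are no longer needed.

When $\bff$ has an odd coordinate, our proof of Theorem~\ref{thm:irr} is that of \cite[Proposition 1.7]{CDFFPU}. The bound $e(S)\ge2d$ is due to Garc\'ia-Garc\'ia, Mar\'in-Arag\'on, and Vigneron-Tenorio \cite[Theorem 11]{GMV}, and generators on axes and coordinate planes already occur in the description of generating sets in \cite[Theorem 2.8]{CFU}.

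In the remaining, pseudo-symmetric, case, the authors of \cite{CDFFPU} use the classification of semigroups with $2d$ generators to obtain $e(S)\ge2d+1$. This suffices when there are more than $d$ holes. Otherwise they descend to a coordinate subspace and return by means of their theory of multiplicity and thickenings. The bound $e(S)\ge3d$ replaces all of these steps. It is sharp, as the monomial semigroup $\N^d\setminus\{\be_1,2\be_1\}$ shows. Case (c) of its proof is related to \cite[Lemma 3.1]{CDFFPU}, and the planar semigroup arising there belongs to a family whose holes are described completely in \cite[Section 3]{BCD}. Our final count is an instance of Cisto's criterion that the conjecture holds whenever $e(S)\ge d(t(S)+1)$, where $t(S)$ is the type of $S$ (see \cite{CN}).

\section{Concluding remarks}

The proof of Theorem~\ref{thm:mon} does not require $\ba$ and $\bb$ to come from the same set.

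\begin{prop}
If $I,J\subseteq R=K[x_1,\ldots,x_d]$ are monomial ideals of finite colength, then
\[
\ell\big((I\cap J)/IJ\big)\ge d\,\ell\big(R/(I+J)\big).
\]
\end{prop}

\begin{proof}
Let $A$ and $B$ be the sets of exponents of the monomials in $I$ and $J$. Define $U_k$ as in Definition~\ref{def:U}, but with $\ba\in A$ and $\bb\in B$. Then $U_0=A\cap B$ and $U_d=A+B$, and every $U_k$ is cofinite. On a line $L=\bu+\N\be_k$ with $u^{(k)}=0$, let $h$ be the number of points outside $A\cup B$, and let $\bu+t\be_k\ge\ba*_k\bb$ be the first point of $U_k$. Since $\bu+a^{(k)}\be_k\in A$ and $\bu+b^{(k)}\be_k\in B$, we have $a^{(k)},b^{(k)}\ge h$. As before, $\ba*_{k-1}\bb\le\bu+(t-h)\be_k$, so $L$ contains at least $h$ points of $U_{k-1}\setminus U_k$. Now sum over $L$ and $k$.
\end{proof}

The module on the left is $\operatorname{Tor}_1^R(R/I,R/J)$. When both ideals are generated by powers of the variables, equality holds by a computation of Boix and Lima-Pereira \cite[Section 2]{BL}.

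\end{document}
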